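\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}
\newcommand{\g}{\mathfrak g}
\newcommand{\gh}{\widehat{\mathfrak g}}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\II}{\mathcal I}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ad}{Ad}
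\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Convergence of sewing for the Kazhdan--Lusztig category]
{Conformal blocks of an affine Kac--Moody algebra at complex level
and convergence of sewing in arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conformal blocks on spheres can be sewn into formal power series attached
to curves of arbitrary genus. We prove that these series converge near the
totally degenerate curves for all modules in the Kazhdan--Lusztig category
$\OO_\ka$ of an affine Kac--Moody algebra, provided that the shifted level
$\ka$ is not in $\R_{\ge0}$. The same holds for positive irrational $\ka$
outside an explicit set of Hausdorff dimension zero, whereas the genus two
partition function diverges for a dense $G_\delta$ set of positive $\ka$.
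The vertex algebras involved are not $C_2$-cofinite, and their spaces of
blocks in positive genus are infinite dimensional. We also show that
convergence of partition functions is inherited by affine cosets when
$\ka\notin\R_{\le0}$.
\end{abstract}
\maketitle

\section{Introduction}

Fix a complex simple Lie algebra $\g$ and the invariant form $(.,.)$ for
which long roots have square length $2$. A module of level $k$ over the
affine algebra $\gh$ is a vector space with operators $x_m$ ($x\in\g$,
$m\in\Z$), linear in $x$, such that
\begin{equation}\label{comm}
[x_m,y_n]=[x,y]_{m+n}+km\,\delta_{m,-n}(x,y).
\end{equation}
We put $\ka=k+h^\vee$, where $h^\vee$ is the dual Coxeter number, and always
assume $\ka\ne0$. Let $G$ be the simply connected group of $\g$ and $K$ a
maximal compact subgroup, with Lie algebra $\kk$. Choose an orthonormal
basis $\{x^a\}$ of $i\kk$. The Casimir element $\Omega=\sum_a x^ax^a$ acts on
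the irreducible finite dimensional module $V_\la$ by the nonnegative rational
number $c_\la=(\la,\la+2\rho)$.

\begin{definition}
A $\gh$ module is {\em graded} if $M=\bigoplus_{n\ge0}M[n]$ with
$\dim M[n]<\infty$ and $x_mM[n]\subset M[n-m]$. Its {\em contragredient} is
$M'=\bigoplus M[n]^*$ with $\br{x_mv',v}=-\br{v',x_{-m}v}$. The
{\em Kazhdan--Lusztig category} $\OO_\ka$ \cite{KL} consists of the finitely
generated modules of level $\ka-h^\vee$ which admit such a grading.
\end{definition}

Modules will always be taken together with a grading. The Sugawara operator
$L_0$ is given by
\begin{equation}\label{Sug}
2\ka L_0=\Omega+2\sum_a\sum_{m\ge1}x^a_{-m}x^a_m.
\end{equation}
It differs from the grading operator by a $\gh$ endomorphism. So a module in
$\OO_\ka$ is a finite direct sum of {\em homogeneous} ones, for which $L_0$
acts on $M[n]$ by $h+n+\nu$, where $h\in\C$ and $\nu$ is a nilpotent
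endomorphism of $M$.

\begin{definition}
A {\em sewing datum} $X$ is a finite disjoint union of Riemann spheres with a
finite set $P$ of marked points meeting each sphere, a holomorphic local
coordinate $t_p$ at each $p\in P$, and a set $E$ of disjoint pairs
$e=(e^+,e^-)$ of marked points. Points in these pairs are {\em internal} and
the other marked points are {\em external}.

Attach graded modules $M_p$ of level $k$ to the marked points, with
$M_{e^-}=M_{e^+}'$. A {\em block} is a linear functional $\Phi$ on
$\bigotimes_pM_p$ which is invariant under the $\g$ valued meromorphic
functions on $X$ with poles in $P$. These act through their Laurent
expansions in the $t_p$.
\end{definition}

Gluing by the equations $t_{e^+}t_{e^-}=q_e$ produces smooth curves close to
a nodal curve with rational components, and every genus occurs. To perform
the same operation on blocks, choose dual bases $v_{n,i}$, $v_{n,i}^*$ of
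$M_{e^+}[n]$, $M_{e^-}[n]$. For $u=(u_e)\in G^E$ and a vector $v$ in the
tensor product of the external modules set
\begin{equation}\label{sew}
S=\bigotimes_{e\in E}\ \sum_{n\ge0}q_e^n\sum_i u_ev_{n,i}\otimes v_{n,i}^*,
\qquad F^\Phi(q,u)(v)=\Phi(S\otimes v).
\end{equation}
This is a formal power series in $q=(q_e)$ whose coefficients are regular
functions on $G^E$. The usual sewing of $\Phi$ has $u=1$ and $q_e^{L_0}$ in
place of $q_e^n$. For homogeneous modules it is the finite sum
\[
q^h\sum_j\frac{(\log q)^j}{j!}\,F^{\Phi\circ\nu^j}(q,1),
\]
in multi-index notation. Each $\Phi\circ\nu^j$ is again a block. Thus the
convergence problem for sewing, logarithms included, reduces to the series
\eqref{sew}.

\begin{example}\label{ex}
(1) If the graph formed by the spheres and the pairs $e$ is a tree, we get
products and iterates of intertwining operators. If it has one cycle, we get
their traces.

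(2) Let $A=\bigoplus_{n\ge0}A_n$, $A_0=\C\mathbf 1$, be a vertex operator
algebra with a nondegenerate invariant bilinear form $B$, normalized by
$B(\mathbf 1,\mathbf 1)=1$. Suppose that $A$ receives a grading preserving
homomorphism from the universal affine vertex algebra $V^k(\g)$. Then $A$ is
a graded $\gh$ module and $A'\cong A$. Take one sphere with $2g$ internal
points $w_i\in\C$ and coordinates $z-w_i$. The rational functions
\[
B\big(\mathbf 1,Y(a_1,w_1)\cdots Y(a_{2g},w_{2g})\mathbf 1\big)
\]
define a block, and we write $Z_A(q,u)$ for its series \eqref{sew}. The
series $Z_A(q)=Z_A(q,1)$ does not involve $\g$. It is the genus $g$
partition function of $A$, cf. \cite{TW,CC}.

(3) Take two spheres with marked points $0,1,\infty$ and coordinates
$z,z-1,1/z$, and pair each point with its copy on the other sphere. For
irrational $\ka$ the module $V^k(\g)$ is self-dual. Place it at all six
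points and take the unique block equal to $1$ on $\mathbf 1^{\otimes6}$. At
$u=1$ we obtain the genus two partition function in the theta channel,
which we denote by $Z^\Theta_\ka(q_1,q_2,q_3)$.
\end{example}

Our main result is the following.

\begin{theorem}\label{main}
Assume that either

{\rm(a)} $\ka\notin\R_{\ge0}$, or

{\rm(b)} $\ka>0$ and there is $\tau>0$ such that
\begin{equation}\label{dio}
\dist(m\ka,\Z)\ge e^{-\tau m^2}\quad\mbox{for all integers }m\ge1.
\end{equation}
Then for every sewing datum $X$ and every compact set $\Xi\subset G^E$ there
is $r>0$ with the following property. For all modules from $\OO_\ka$ at the
points $e^+$ and at the external points, all blocks $\Phi$ and all vectors
$v$, the series $F^\Phi(q,u)(v)$ converges absolutely and uniformly for
$|q_e|\le r$, $u\in\Xi$.
\end{theorem}

The radius is the same for all modules and vectors. Case (a) includes the
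negative rational $\ka$, for which $\OO_\ka$ is in general not semisimple.
An irrational number violating \eqref{dio} is a Liouville number. So (b)
covers all positive algebraic irrationals and omits only a set of Hausdorff
dimension zero. Some arithmetic condition is necessary:

\begin{theorem}\label{div}
For every $\g$ there is a dense $G_\delta$ subset of $\R_{>0}$, consisting
of irrational numbers $\ka$, for which $Z^\Theta_\ka$ does not converge
absolutely at any point with $q_1q_2q_3\ne0$.
\end{theorem}

The convergence of sewing in higher genus was posed as a problem, in the
setting of rational theories, by Zhu \cite[Conjecture 8.1]{Zhu} and Huang
\cite[Problem 2.2]{Hu}. For integrable $\gh$ modules and suitable coordinates
it follows from the work of Tsuchiya, Ueno and Yamada \cite{TUY}. Gui
\cite{Gui} proved it for all $C_2$-cofinite vertex operator algebras, and Gui
and Zhang \cite{GZ} extended it to pseudo-traces. These proofs produce a
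finite system of ordinary differential equations with a regular singularity.
For $\OO_\ka$ such a system is available in genus zero, namely the
Knizhnik--Zamolodchikov equations. For traces in genus one see
\cite{EK,HLZ}. In positive genus, however, the spaces of conformal blocks of
$V^k(\g)$ are infinite dimensional, so the finiteness theorem on which
\cite{Gui} rests is not available.

Convergence in genus at least two is known for some other algebras which are
not $C_2$-cofinite. Examples are free bosons \cite{MT} and, by probabilistic
methods, the Virasoro blocks of Liouville theory \cite{GKRV,BGKRX}. We know
of no earlier convergence theorem in genus at least two for $V^k(\g)$ at any
level. Arithmetic conditions on a parameter also appear in Le Floch's study
\cite{LF} of Nekrasov sums, which correspond to blocks on a torus.

In place of an ordinary differential equation we use a heat equation in the
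variables $u$. It is a form of the equations found by Bernard \cite{Be}, see
also \cite{Iv,Fe}. {\em The sum of the equations over all nodes has as its
leading term the Laplacian of the compact group $K^E$.} This operator is
elliptic. When $\ka\notin\R_{\ge0}$ its resolvent recovers the two derivatives
lost at each step of the recursion for the coefficients, which proves case
(a). For $\ka>0$ the recursion has small denominators. There we treat each
coefficient as a rational function of $\ka$, count its poles, and reach the
real axis from nonreal levels by Jensen's formula.

The adjoint heat equation gives a further result.

\begin{theorem}\label{coset}
Let $A$ be as in Example \ref{ex}(2) with $\ka\notin\R_{\le0}$, and let
\[
C=\{a\in A\mid x_ma=0\mbox{ for all }x\in\g,\ m\ge0\}
\]
be the coset vertex operator algebra. Then $B$ is nondegenerate on $C$. If
$Z_A(q,u)$ converges absolutely and uniformly for small $q$ and $u\in K^g$,
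then $Z_C(q)$ converges absolutely for small $q$.
\end{theorem}

By Theorem \ref{main} this applies, for instance, to the diagonal coset in
$V^{k_1}(\g)\otimes V^{k_2}(\g)$ whenever $k_1$, $k_2$ and $k_1+k_2$ are
nonreal. It also applies to the coset of any inclusion of simple Lie algebras
at any nonreal level.

Three questions are left open. We do not prove convergence on the whole
domain where geometric sewing is defined, as \cite{Gui} does in the
$C_2$-cofinite case. We do not treat positive rational $\ka$. Finally, we do
not know whether \eqref{dio} is exactly the necessary condition for positive
irrational $\ka$.

\section{A heat equation for sewn blocks}

In this section the $M_p$ are arbitrary graded modules of level $k$, not
necessarily finitely generated. Fix $\ell\ge0$, let $U$ be the tensor product
of the spaces $\bigoplus_{n\le\ell}M_p[n]$ over the external points, and give
$U$ a Hermitian norm. Write $x^p_m$ for the action of $x_m$ in the factor
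$M_p$. For an operator $w$ on $\bigotimes_pM_p$ set
\[
\br{w}(v)=\Phi\big(w(S\otimes v)\big),\quad v\in U.
\]
The coefficients of this series are $U^*$ valued regular functions on $G^E$.
We abbreviate $F=\br1=F^\Phi|_U$. For $p=e^\pm$ put $\bar p=e^\mp$,
$q_p=q_e$ and $u_p=u_e^{\mp1}$.

\begin{lemma}\label{ward}
{\rm(1)} There are $R\ge2$ and numbers $f^{p,p'}_{m,j}$, depending only on
$X$, such that $|f^{p,p'}_{m,j}|\le R^{m+j}$ and
\begin{equation}\label{W}
\Phi\circ x^p_{-m}=-\sum_{p'\in P}\sum_{j\ge0}f^{p,p'}_{m,j}\,
\Phi\circ x^{p'}_j,\qquad p\in P,\ m\ge1.
\end{equation}

{\rm(2)} For internal $p$ and all $m$,
\begin{equation}\label{glue}
x^p_mS=-q_p^m\big(\Ad(u_p)x\big)^{\bar p}_{-m}S.
\end{equation}
\end{lemma}

\begin{proof}
(1) On the sphere containing $p$ choose a global coordinate $z$ which is
finite at the marked points, and write $z=\zeta_{p'}(t_{p'})$ near $p'$. Let
$f$ be the coefficient of $s^{m-1}$ in $\zeta_p'(s)/(z-\zeta_p(s))$, extended
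by zero to the other spheres. It is a meromorphic function whose only pole
is $p$. For $p'$ on the same sphere, the function
\[
\frac{\zeta_p'(s)}{\zeta_{p'}(t)-\zeta_p(s)}-\frac{\delta_{p,p'}}{t-s}
\]
is holomorphic near $s=t=0$. Let $f^{p,p'}_{m,j}$ be its coefficient of
$s^{m-1}t^j$, and put $f^{p,p'}_{m,j}=0$ for the other $p'$. The expansion of
$f$ at $p'$ is $\delta_{p,p'}t_p^{-m}+\sum_jf^{p,p'}_{m,j}t_{p'}^j$. Invariance
of $\Phi$ under $xf$ gives \eqref{W}, and the bound is Cauchy's estimate.

(2) The factor of $S$ indexed by $e$ corresponds to the operator $q_e^du_e$ on
$M_{e^+}$, where $d$ is the grading operator. Applying $x_m^{e^+}$ multiplies
it by $x_m$ on the left, and applying $x_m^{e^-}$ multiplies it by $-x_{-m}$
on the right. Now use $x_mq_e^d=q_e^mq_e^dx_m$ and
$u_ex_mu_e^{-1}=(\Ad(u_e)x)_m$.
\end{proof}

The last argument also shows that $x_0^{e^+}$ and $x_0^{e^-}$ act on $S$ as a
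right and a left invariant vector field in $u_e$. Let $\Delta$ be the sum of
the Casimir operators of the factors of $G^E$, acting on functions. Then
\begin{equation}\label{Lap}
\sum_e\br{\Omega^{e^+}}=\Delta F.
\end{equation}
On $L^2(K^E)$ the operator $\Delta$ is self-adjoint and nonnegative. Its
eigenvalue on the matrix coefficients of $\bigotimes_eV_{\la_e}$ is
$\sum_ec_{\la_e}$.

For a parameter $T\ge1$ and $s=0,1,2$ let $\HH^s$ be the Sobolev space of
$U^*$ valued functions on $K^E$ with norm
\[
\|f\|_s=\|(T+\Delta)^{s/2}f\|_{L^2}.
\]
We have $\|f\|_1^2=T\|f\|_0^2+\sum_\xi\|\xi f\|_0^2$, where $\xi$ runs over
the left (or over the right) invariant vector fields attached to the $x^a$ in
all factors. These vector fields commute with $\Delta$. This gives the
following bounds.
\begin{itemize}
\item Each $\xi$ has norm at most $1$ as a map $\HH^s\to\HH^{s-1}$.
\item A constant matrix $Q$ has norm at most $T^{-1/2}\|Q\|$ as a map
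$\HH^s\to\HH^{s-1}$.
\item Multiplication by $(\Ad(u_p)x^a,x^b)$ has norm at most $c_0$ on $\HH^0$
and on $\HH^1$, where $c_0\ge1$ depends only on $\g$.
\end{itemize}

\begin{proposition}\label{heat}
There are constants $0<r_0\le1$ and $c_2\ge1$, depending only on $X$ and $\g$,
with the following property. Let $T$ be sufficiently large in terms of $|k|$,
$\ell$ and the norms of the operators $(x^a)^p_m$, $m\ge0$, on $U$. Then there
is a series $H=\sum_{n\ne0}H_nq^n$ of bounded operators $\HH^2\to\HH^0$ such
that $\sum_n\|H_n\|r_0^{|n|}\le c_2$ and
\begin{equation}\label{KZB}
2\ka\sum_e\br{L_0^{e^+}}=(\Delta+H)F.
\end{equation}
The series $H$ does not depend on the internal modules or on $\Phi$.
\end{proposition}

Here $n\in\Z_{\ge0}^E$ and $|n|=\sum n_e$. The proof moves currents through
the nodes, as in Bernard's derivation \cite{Be} and in the higher genus Zhu
recursion of \cite{TW}. We give it in full because we need the uniform bound.

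\begin{proof}
Call the operators $(x^a)^p_m$ with $m\ge0$ {\em letters} of degree $m$. There
are $n_0=|P|\dim\g$ letters of each degree. A letter is {\em terminal} if $p$
is external or $m=0$. If $y$ is terminal and $w$ is a letter or $1$, then
\begin{equation}\label{term}
\br{wy}=\Theta_y\br w.
\end{equation}
For internal $p$ the operator $\Theta_y$ is, up to sign, one of the vector
fields $\xi$. For external $p$ it is the transpose of the action of $y$ on
$U$, which vanishes when $m>\ell$.

Let $y=(x^a)^p_m$ be nonterminal. Put
$\hat y=-q_p^m(\Ad(u_p)x^a)^{\bar p}_{-m}$, and for a letter
$y'=(x^b)^{p'}_j$ put
\[
\Gamma_{y,y'}=q_p^m\,f^{\bar p,p'}_{m,j}\,(\Ad(u_p)x^a,x^b).
\]
Lemma \ref{ward} says that $yS=\hat yS$ and
$\Phi\circ\hat y=\sum_{y'}\Gamma_{y,y'}\Phi\circ y'$. Therefore, for every
letter $w$,
\begin{equation}\label{rec}
\br y=\sum_{y'}\Gamma_{y,y'}\br{y'},\qquad
\br{wy}=\sum_{y'}\Gamma_{y,y'}\br{y'w}+\br{[w,\hat y]}.
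\end{equation}
These sums are finite in each order in $q$. We will solve \eqref{term} and
\eqref{rec} in terms of $F$.

Set
\[
\ep=\min\Big\{\frac1{2R},\frac1{4n_0c_0}\Big\},\qquad r_0=\frac{\ep^2}{R}.
\]
Take $T\ge|k|$ so large that for every terminal $y$ the maps
$\Theta_y\colon\HH^s\to\HH^{s-1}$ have norm at most $\ep^{\deg y}$. For
$s=0,1$ let $\BB_s$ be the Banach space of series $\sum D_nq^n$ of bounded
operators $\HH^2\to\HH^s$, with norm $\sum\|D_n\|r_0^{|n|}$. The inclusion
$\BB_1\subset\BB_0$ has norm at most $1$. Multiplication by $\Gamma_{y,y'}$ has
norm at most $c_0\ep^{2\deg y}R^{\deg y'}$ on both spaces. Hence
\begin{equation}\label{contr}
\sum_{y'}\|\Gamma_{y,y'}\|\,\ep^{\deg y'}\le2n_0c_0\,\ep^{2\deg y}
\le\tfrac12\ep^{\deg y}.
\end{equation}

Consider first the following system for elements $D_y\in\BB_1$:
\[
D_y=\Theta_y\quad(y\mbox{ terminal}),\qquad
D_y=\sum_{y'}\Gamma_{y,y'}D_{y'}\quad(y\mbox{ nonterminal}).
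\]
By \eqref{contr} its right-hand side is a contraction of the unit ball for
the norm $\sup_y\ep^{-\deg y}\|D_y\|$. So there is a solution with
$\|D_y\|\le\ep^{\deg y}$. The differences $\br y-D_yF$ satisfy the homogeneous
system. No $\Gamma_{y,y'}$ has a constant term in $q$, so the differences
vanish by induction on the order in $q$. Thus $\br y=D_yF$. By \eqref{W} we
also get $\br{(x^a)^p_{-i}}=DF$ for $i\ge1$, with $D\in\BB_1$ and
$\|D\|\le2|P|R^i$.

Now let $y$ be nonterminal of degree $m$ and let $w$ have degree $l$. By
\eqref{comm}, $[w,\hat y]$ is $q_p^m$ times a combination of modes of degree
$l-m$ and of the scalar $km\delta_{l,m}$. Its coefficients are fixed linear
combinations of the functions $(\Ad(u_p)x^a,x^b)$. Multiplication by $k$ has
norm at most $1$ from $\HH^2$ to $\HH^0$, and
\[
r_0^m\ep^{l-m}\le\ep^{l+m}\ \ (l\ge m),\qquad
r_0^mR^{m-l}\le\ep^{l+m}\ \ (l<m),\qquad mr_0^m\le\ep^{2m}.
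\]
It follows that $\br{[w,\hat y]}=C_{w,y}F$, where $C_{w,y}\in\BB_0$ has no
constant term and $\|C_{w,y}\|\le c_1\ep^{l+m}$. Here $c_1\ge1$ depends only on
$|P|$ and $\g$.

Consider next the system for elements $D_{w,y}\in\BB_0$:
\begin{align*}
D_{w,y}&=\Theta_yD_w&&(y\mbox{ terminal}),\\
D_{w,y}&=\sum_{y'}\Gamma_{y,y'}D_{y',w}+C_{w,y}&&(y\mbox{ nonterminal}).
\end{align*}
By \eqref{contr} its right-hand side is a contraction of the ball of radius
$2c_1$ for the norm $\sup\ep^{-\deg w-\deg y}\|D_{w,y}\|$. As before, the
solution satisfies $\br{wy}=D_{w,y}F$. For nonterminal $y$ the series
$D_{w,y}$ has no constant term.

Finally, \eqref{Sug}, \eqref{W} and \eqref{Lap} give \eqref{KZB} with
\[
H=-2\sum_{e,a,p'}\ \sum_{m\ge1,\ j\ge0}f^{e^+,p'}_{m,j}\,
D_{(x^a)^{p'}_j,\,(x^a)^{e^+}_m}.
\]
Since $R\ep\le1/2$, we have $\|H\|\le8c_1n_0|E|$. The construction involved
neither $\Phi$ nor the internal modules.
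\end{proof}

\section{Convergence for $\ka\notin\R_{\ge0}$}

From here to the end of Section 5 the modules $M_{e^+}$ and the external
modules belong to $\OO_\ka$. The series \eqref{sew} is additive under direct
sum decompositions of the $M_{e^+}$, so we may assume that these are
homogeneous. We first reduce Theorem \ref{main} to an $L^2$ estimate for the
coefficients $F_n$ of $F$.

\begin{lemma}\label{sup}
For every compact $\Xi\subset G^E$ there is $c_\Xi$, independent of the
modules, such that
\[
\sup_{u\in\Xi}|F_n(u)|\le C\,c_\Xi^{|n|}\,\|F_n\|_0
\]
with a constant $C$ independent of $n$.
\end{lemma}

\begin{proof}
A module $M\in\OO_\ka$ is spanned by products of negative modes applied to a
finite dimensional $\g$ submodule. So the weights of $M[n]$ have length at most
$C_M+\sqrt2\,n$. Hence $F_n$ is a sum of matrix coefficients of irreducible
representations $\pi$ of $G^E$ whose highest weights have length at most
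$C'+\sqrt2\,|n|$. The number and the dimensions of these $\pi$ grow
polynomially in $|n|$. By Schur orthogonality, a matrix coefficient $f$ of
$\pi$ satisfies $|f(u)|\le\dim\pi\,\|\pi(u)\|\,\|f\|_{L^2}$. If $\pi$ has
highest weight $\la$ and $u\in K^E\exp(y)$ with $y\in i\kk^E$, then
$\|\pi(u)\|\le e^{|\la||y|}$. Since $|y|$ is bounded on $\Xi$, the lemma
follows.
\end{proof}

Thus it is enough to prove
\begin{equation}\label{goal}
\|F_n\|_0\le C\,c^{|n|},\quad\mbox{with $c$ depending only on $X$, $\g$ and $\ka$.}
\end{equation}

Choose $d$ with $\nu_e^d=0$ for all $e$. Let $\mathbf F$ be the vector with
components $F^{\Phi\circ\nu^j}|_U$, $0\le j_e<d$. Put
$\partial=\sum q_e\,\partial/\partial q_e$ and $h=\sum h_e$. Proposition
\ref{heat}, applied to all components, gives
\[
2\ka(\partial+h+\mathbf N)\mathbf F=(\Delta+H)\mathbf F,
\]
where $\mathbf N$ is the constant matrix describing composition with
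$\sum\nu_e$. In terms of coefficients,
\begin{equation}\label{coef}
\big(2\ka(|n|+h+\mathbf N)-\Delta\big)\mathbf F_n
=\sum_{0\ne j\le n}H_j\mathbf F_{n-j}.
\end{equation}

\begin{lemma}\label{est}
Let $\Lambda,N_1\ge1$. Suppose that for all integers $N\ge N_1$ and all real
$x\ge0$ the matrix $2\ka(N+h+\mathbf N)-x$ has an inverse of norm at most
$\Lambda/(T+x)$. Then for all $n$
\[
\|\mathbf F_n\|_2\le(c_2\Lambda/r_0)^{|n|}\max_{|j|<N_1}\|\mathbf F_j\|_2.
\]
\end{lemma}

\begin{proof}
Decompose under $\Delta$. For $|n|\ge N_1$ the operator on the left of
\eqref{coef} then has an inverse $\HH^0\to\HH^2$ of norm at most $\Lambda$. Put
$\varphi_N=\max_{|n|\le N}r_0^{|n|}\|\mathbf F_n\|_2$. By \eqref{coef} and the
bound on $H$ we have $\varphi_N\le c_2\Lambda\varphi_{N-1}$ for $N\ge N_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(a)}]
Let $\sigma(\ka)\le1$ be the distance from $0$ to the segment
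$[-1,2\ka]\subset\C$. It is positive because $\ka\notin\R_{\ge0}$. By its
definition,
\begin{equation}\label{sector}
|2\ka N-x|\ge\sigma(\ka)(N+x)\quad\mbox{for }N,x\ge0.
\end{equation}
Choose $N_1\ge T$ with $\sigma(\ka)N_1\ge2\|2\ka(h+\mathbf N)\|$. Then Lemma
\ref{est} applies with $\Lambda=2/\sigma(\ka)$. It gives \eqref{goal} with
$c=2c_2/(\sigma(\ka)r_0)$.
\end{proof}

\begin{remark}
Comparing the eigenvalues of $2\ka L_0$ with those of $\Omega$ is the standard
way of proving that induced modules have finite length for
$\ka\notin\R_{\ge0}$, see \cite[Section 2]{KL} and \cite[Section 2]{Ya}.
Inequality \eqref{sector} is a quantitative form of that comparison.
\end{remark}

\section{Denominators of the inverse Shapovalov form}

Let $S_n^-$ and $S_n^+$ be the spans of the products of negative,
respectively positive, modes of total degree $-n$, respectively $n$, in
$U(\gh)$. For a $\g$ module $M$, let the positive modes act on $M$ by zero and
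induce to a $\gh$ module of level $k$. Its component of degree $n$ is
$S_n^-\otimes M$, and there is a map
\[
\beta_n^M\colon S_n^-\otimes M\to\Hom(S_n^+,M),\qquad\beta_n^M(v)(w)=wv.
\]
For $M=V_\la$ the induced module is the Weyl module $\V^\ka_\la$. Its
underlying space does not depend on $\ka$, and the action is polynomial in
$\ka$. Write $V_{\la^*}=V_\la^*$. Up to an identification independent of
$\ka$, the map $\beta_n^{V_\la}$ is the degree $n$ part $B^\ka_{\la,n}$ of the
canonical homomorphism
\[
B^\ka_\la\colon\V^\ka_\la\to(\V^\ka_{\la^*})'.
\]
We need a denominator for the inverse which is much smaller than the
determinant. Let $\h$ be a Cartan subalgebra of $\g$. For $\mu\in\h^*$ set
\begin{equation}\label{dn}
d_n(\mu,\ka)=\prod_\al\ \prod_{l,m\ge1,\ lm\le n}
\Big((\mu,\al)+m\ka-\tfrac l2(\al,\al)\Big),
\end{equation}
where $\al$ runs over all roots of $\g$. This polynomial is invariant under
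the Weyl group, and no two of its linear factors are proportional.

\begin{proposition}\label{den}
For every dominant integral $\la$ the entries of the matrix
$d_n(\la+\rho,\ka)(B^\ka_{\la,n})^{-1}$ lie in $\C[\ka,\ka^{-1}]$.
\end{proposition}

For Verma modules over $\g$, the fact that the inverse Shapovalov form has
only simple poles is due to Ostapenko \cite{Os}. A statement about Verma
modules cannot simply be specialized here, because their form is degenerate at
dominant $\la$ for every $\ka$. We work instead over the center $Z$ of
$U(\g)$.

Denote by $M(\mu)$ the Verma module of $\g$ with highest weight $\mu-\rho$ and
by $\mathfrak m_\mu$ its annihilator in $Z$. We use three known results.

(i) (Kostant \cite{Ko}) For every finite dimensional $\g$ module $V$, the $Z$
module $(V\otimes U(\g))^\g$ is free of finite rank.

(ii) (Duflo, see \cite[8.4.3]{Dix}) The annihilator of $M(\mu)$ in $U(\g)$ is
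$\mathfrak m_\mu U(\g)$.

(iii) (Kac--Kazhdan \cite{KK}) Consider the Verma module of $\gh$ with highest
weight $\hat\mu-\hat\rho$. On the weight space $\hat\mu-\hat\rho-\eta$ the
determinant of the Shapovalov form is a nonzero constant times
\[
\prod_{\gamma>0}\prod_{l\ge1}
\Big((\hat\mu,\gamma)-\tfrac l2(\gamma,\gamma)\Big)^{\mathsf p(\eta-l\gamma)}.
\]
Here the positive affine roots $\gamma$ are counted with multiplicity and
$\mathsf p$ is the Kostant partition function. For the module induced from
$M(\mu)$ we have $(\hat\mu,\al+m\delta)=(\mu,\al)+m\ka$, where $\delta$ is the
basic imaginary root.

\begin{proof}[Proof of Proposition \ref{den}]
Fix a $\g$ isomorphism $(S_n^+)^*\cong S_n^-$ and put
$\EE=(\End S_n^-\otimes U(\g))^\g$. By the Poincar\'e--Birkhoff--Witt theorem
there is one element $\beta\in\EE[\ka]$ which acts as $\beta_n^M$ on
$S_n^-\otimes M$ for every $M$. By (i), the algebra
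\[
\widetilde\EE=\EE\otimes_Z\C[\h^*][\ka,\ka^{-1}]
\]
is free of finite rank over the ring of regular functions on
$\h^*\times\C^\times$. By complete reducibility its fiber at $(\mu,\ka)$ is
\[
\EE_\mu=\big(\End S_n^-\otimes U(\g)/\mathfrak m_\mu U(\g)\big)^\g.
\]
By (ii), $\EE_\mu$ acts faithfully on $S_n^-\otimes M(\mu)$. It suffices to
show that $d_n\beta^{-1}\in\widetilde\EE$, since we can then evaluate at
$\mu=\la+\rho$ and act on $S_n^-\otimes V_\la$.

If $M(\mu)$ is irreducible, its own Shapovalov form is nondegenerate. In that
case, on each weight space of $S_n^-\otimes M(\mu)$, the matrix of $\beta$
differs from the Gram matrix in (iii) by an invertible factor independent of
$\ka$.

Suppose $\ka\,d_n(\mu,\ka)\ne0$. Replacing $\mu$ by a Weyl conjugate we may
assume that $M(\mu)$ is irreducible. Then the factors in (iii) coming from
roots of $\g$ do not vanish. In degree $n$ the remaining factors are multiples
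of $\ka$ or divide $d_n$. Hence $\beta$ is injective on
$S_n^-\otimes M(\mu)$, so it is invertible in the finite dimensional algebra
$\EE_\mu$. This shows that $\beta^{-1}\in\widetilde\EE[1/d_n]$.

It remains to see that the pole along the factor of $d_n$ indexed by
$(\al,l,m)$ is at most simple. Put $\gamma=\al+m\delta$. Choose a point
$(\mu_0,\ka_0)$ on this hyperplane which lies on no other hyperplane from
(iii), and at which the leading coefficient of $\beta^{-1}$ along the
hyperplane does not vanish. Then $M(\mu_0)$ is irreducible, and the order we
want is the order of the pole of $\beta(\mu_0,\ka)^{-1}$ at $\ka_0$.

At $(\mu_0,\ka_0)$ the determinant in (iii) vanishes for $\eta=l\gamma$ and for
no smaller $\eta$. So there is a singular vector of that depth, and it
generates a Verma submodule. On the weight space of depth $\eta$ the kernel of
$\beta(\mu_0,\ka_0)$ therefore has dimension at least
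$\mathsf p(\eta-l\gamma)$. The determinant of $\beta(\mu_0,\ka)$ on this space
vanishes at $\ka_0$ to exactly that order. By the Smith normal form the
inverse has at most a simple pole on every weight space. By faithfulness the
same holds in $\EE_{\mu_0}$.
\end{proof}

\section{Convergence and divergence for positive irrational $\ka$}

This section contains the proofs of Theorem \ref{main}(b) and Theorem
\ref{div}. For the first, fix $\ka_0>0$ satisfying \eqref{dio} and put
$\omega=\ka_0/2$. The arithmetic condition enters only through the following
lemma.

\begin{lemma}\label{arith}
There is a constant $c_3$, depending only on $\ka_0$, such that for all
integers $Q\ge1$
\[
\sum_{m=1}^Q\sum_{j\in\Z}\log^+\frac{\omega}{|\ka_0-j/m|}\le c_3Q^2.
\]
\end{lemma}

\begin{proof}
Fix $m$ and order the integers by their distance from $m\ka_0$. After the
nearest one, the $i$-th is at distance at least $i/2$. So all but the nearest
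contribute at most $\sum_{i\ge1}\log^+(2m\omega/i)\le2m\omega$. The nearest
contributes at most $m\omega-\log\dist(m\ka_0,\Z)$. It remains to bound
\[
-\sum_{m\le Q}\log\dist(m\ka_0,\Z).
\]
The terms with $\dist(m\ka_0,\Z)\ge1/(2Q)$ give at most $Q\log2Q$. If
$|m\ka_0-j|$ and $|m'\ka_0-j'|$ are both less than $1/(2Q)$, then
$|jm'-j'm|<1$. So in the other terms $j/m$ equals one reduced fraction
$j_0/m_0$. There are at most $Q/m_0$ such terms, and in each of them
$|m\ka_0-j|\ge|m_0\ka_0-j_0|\ge e^{-\tau m_0^2}$. Together they give at most
$\tau Qm_0\le\tau Q^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(b)}]
We first put the block into a family. Let $\ka\notin\mathbb Q$ and let
$M\in\OO_\ka$ be homogeneous. If $n$ is the lowest degree of a nonzero
subquotient of $M$, then \eqref{Sug} gives $2\ka(h+n)=c_\la\in\mathbb Q$ for
some $\la$. This holds for at most one $n$. Hence Weyl modules are
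irreducible, and $M$ is a direct sum of them up to a shift of grading. So we
may assume that $M_p=\V^{\ka_0}_{\la_p}$ at the points $e^+$ and at the
external points. Put $\la_{e^-}=\la_{e^+}^*$.

Composing $\Phi$ with the isomorphisms $B^{\ka_0}_{\la_{e^-}}$ we get an
invariant functional on $\bigotimes_p\V^{\ka_0}_{\la_p}$. For every $\ka$,
restriction identifies the invariant functionals on
$\bigotimes_p\V^\ka_{\la_p}$ with the functionals on $\bigotimes_pV_{\la_p}$
which are invariant under one copy of $\g$ for each sphere. This standard fact
\cite{KL} holds because the former module is induced from the latter to the
Lie algebra of meromorphic functions. Keeping the restriction fixed, we obtain
invariant functionals for all $\ka$. Their values are polynomial in $\ka$ by
\eqref{W}. Composing with the maps $(B^\ka_{\la_{e^-}})^{-1}$ gives blocks
$\Phi^\ka$ for $\ka\notin\mathbb Q$, with $\Phi^{\ka_0}=\Phi$.

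Each coefficient $F_n(\ka)$ of the series of $\Phi^\ka$ is a rational function
of $\ka$ with values in a finite dimensional subspace of $\HH^0$. By
Proposition \ref{den}, its poles in the disc
$\mathbb D=\{|\ka-\ka_0|\le\omega\}$, counted with multiplicity, are among the
zeros of
\begin{equation}\label{poles}
\prod_ed_{n_e}(\la_{e^-}+\rho,\ka).
\end{equation}

Next we bound $F_n(\ka)$ for nonreal $\ka\in\mathbb D$. One value of $T$ works
in Proposition \ref{heat} for all $\ka\in\mathbb D$. We have $\mathbf N=0$, and
$2\ka h$ equals the real constant $c_*=\sum_ec_{\la_{e^+}}$. For real $y$,
\[
|2\ka N-y|\ge2N|\im\ka|,\qquad|2\ka N-y|\ge|y|\,|\im\ka|/|\ka|.
\]
Take $y=x-c_*$ with $x\ge0$, and $N\ge N_1=\max\{T,c_*\}$. Then
\[
T+x\le2N+|y|\le\frac{1+2\ka_0}{|\im\ka|}\,|2\ka N+c_*-x|.
\]
Lemma \ref{est} therefore gives
\begin{equation}\label{off}
\|F_n(\ka)\|_0\le\psi(\ka)\Big(\frac{c_4}{|\im\ka|}\Big)^{|n|},
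\qquad c_4=\frac{c_2(1+2\ka_0)}{r_0},
\end{equation}
where $\psi(\ka)=1+\max_{|j|<N_1}\|F_j(\ka)\|_2$. The function $\psi$ involves
finitely many rational functions, so $\log\psi$ is integrable on the boundary
circle of $\mathbb D$. The mean of $-\log|\im\ka|$ over this circle is
$\log(2/\omega)$.

Apply Jensen's formula on $\mathbb D$ to the inner product of $F_n(\ka)$ with a
unit vector of $\HH^0$, and take the supremum over unit vectors. By
\eqref{off},
\begin{equation}\label{Jen}
\log\|F_n(\ka_0)\|_0\le C+|n|\log\frac{2c_4}{\omega}
+\sum_\zeta\log\frac{\omega}{|\ka_0-\zeta|}.
\end{equation}
Here $C$ is independent of $n$, and $\zeta$ runs over the zeros of
\eqref{poles} in $\mathbb D$, with multiplicity.

The zero indexed by $e,\al,l,m$ is
\[
\zeta=\frac1m\Big(\tfrac l2(\al,\al)-(\la_{e^-}+\rho,\al)\Big).
\]
It lies in $\frac1{6m}\Z$, because
$\frac12(\al,\al)\in\{1,\frac12,\frac13\}$. For fixed $e,\al,m$, different $l$
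give different zeros. Let $b$ be the maximum of the numbers
$|(\la_{e^-}+\rho,\al)|$. If $\zeta\in\mathbb D$ then $\zeta\ge\omega$, so
$l\ge m\omega-b$. Together with $lm\le|n|$ this forces
\[
m\le\sqrt{|n|/\omega}+b/\omega.
\]
Apply Lemma \ref{arith} with $Q=\lceil6\sqrt{|n|/\omega}+6b/\omega\rceil$. It
shows that the sum in \eqref{Jen} is at most
\[
c_3|E|\dim\g\cdot Q^2\le\frac{72\,c_3|E|\dim\g}{\omega}\,|n|+C'.
\]
The coefficient of $|n|$ in \eqref{Jen} is thus independent of the modules, of
$\Phi$ and of $U$. This proves \eqref{goal}.
\end{proof}

We turn to Theorem \ref{div}. Write $\V$ for the underlying space of
$V^k(\g)=\V_0^\ka$. Let $B^\ka$ be the symmetric form on $\V$ with
$B^\ka(\mathbf 1,\mathbf 1)=1$ and $B^\ka(x_ma,b)=-B^\ka(a,x_{-m}b)$. The
normalized block on each sphere of Example \ref{ex}(3) is
\[
\Psi^\ka(a,b,c)=B^\ka(c,Y(b,1)a).
\]
Let $\mathsf C_n(\ka)\in\V[n]\otimes\V[n]$ be the tensor inverse to $B^\ka$.
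The coefficient $Z_{n_1,n_2,n_3}(\ka)$ of $Z^\Theta_\ka$ is the contraction of
$\mathsf C_{n_1}\otimes\mathsf C_{n_2}\otimes\mathsf C_{n_3}$ with two copies
of $\Psi^\ka$, each copy receiving one leg of each tensor. It is a rational
function of $\ka$.

Now let $\ka_0=p/s$, where $p\ge h^\vee$ and $s\ge1$ are coprime integers and
$s$ is prime to $6$. These numbers are dense in $\R_{>0}$, and
$k_0=\ka_0-h^\vee$ is an admissible level. The radical $I$ of $B^{\ka_0}$ is
the maximal ideal of $V^{k_0}(\g)$. We need two facts about it.

(iv) (Kac--Wakimoto \cite{KW}) The module $I$ is generated by one singular
vector. Its weight is $s_\gamma\cdot k_0\Lambda_0$, where
$\gamma=s\delta-\theta$, $\theta$ is the highest root of $\g$, and the dot
denotes the $\hat\rho$-shifted action.

(v) (Arakawa \cite[Main Theorem]{Ar}) If $I$ acts by zero on an irreducible
highest weight module of level $k_0$, then its highest weight is admissible.
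In particular, after adding $\hat\rho$ it does not take a nonpositive integer
value on any positive real coroot.

By (v), $I\ne0$. Let $J=I[n]$ be its lowest nonzero component. By (iv), $J$ is
an irreducible $\g$ module and generates $I$.

\begin{proposition}\label{pole}
The function $Z_{n,n,n}(\ka)$ has a pole at $\ka_0$.
\end{proposition}

\begin{proof}
Put $\epsilon=\ka-\ka_0$, and denote derivatives at $\ka_0$ by a dot.

We first show that $\dot B$ is nondegenerate on $J$. Let $a\in J$ satisfy
$\dot B(J,a)=0$. Then $\dot B(\,\cdot\,,a)=-B^{\ka_0}(\,\cdot\,,a_1)$ on
$\V[n]$ for some $a_1\in\V[n]$. So $a_\epsilon=a+\epsilon a_1$ satisfies
$B^\ka(\,\cdot\,,a_\epsilon)=O(\epsilon^2)$. Since $B^{\ka_0}$ is nondegenerate
in degrees less than $n$, this gives $x_ma_\epsilon=O(\epsilon^2)$ for
$m\ge1$. By \eqref{Sug}, $(2\ka n-\Omega)a_\epsilon=O(\epsilon^2)$, that is,
\[
(2\ka_0n-\Omega)a=0,\qquad2na=-(2\ka_0n-\Omega)a_1.
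\]
As $\Omega$ is diagonalizable, $a=0$.

It follows that $\mathsf C_n(\ka)=\epsilon^{-1}\mathsf C+O(1)$, where
$\mathsf C\in J\otimes J$ is inverse to $\dot B|_J$. Because $I$ is an ideal,
$\Psi^{\ka_0}$ vanishes as soon as one of its arguments lies in $J$. Thus a
term of $Z_{n,n,n}$ containing exactly $i\ge1$ factors
$\epsilon^{-1}\mathsf C$ is $O(\epsilon^{2-i})$. So the residue of $Z_{n,n,n}$
is the contraction of $\mathsf C^{\otimes3}$ with two copies of $\dot\Psi$. For
$a,b,c\in J$ we have
\[
\dot\Psi(a,b,c)=\dot B(c,o(b)a),
\]
where $o(b)\colon J\to J$ is the degree preserving mode of $Y(b,z)$.

Next, this trilinear form is not zero. Let $L$ be the irreducible quotient of
$I$; its lowest component is $J$. Consider the invariant functional
$\br{c,Y(b,1)a}$ on $L\otimes I\otimes L'$. All three modules are generated by
their lowest components. If $o(J)J=0$, the functional vanishes on these
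components, hence everywhere by \eqref{W}. Then $I$ acts by zero on $L$. This
contradicts (v), because
\[
\br{s_\gamma\cdot k_0\Lambda_0+\hat\rho,\gamma^\vee}=-(p-h^\vee+1).
\]

Finally, the products of modes of $\kk$ span a real form of $\V$ on which
$B^\ka$ and $\Psi^\ka$ are real for real $\ka$. So $J$ has a real form $J_\R$,
which is an irreducible representation of $K$. The invariant symmetric form
$\dot B$ is nonzero on $J_\R$, hence definite. In a basis $e_i$ of $J_\R$ which
is orthonormal for $\pm\dot B$, the residue equals
$\pm\sum_{i,j,l}\dot\Psi(e_i,e_j,e_l)^2\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{div}]
For an integer $N\ge1$ let $\mathcal A_N$ be the set of $\ka>0$ at which
$|Z_n(\ka)|\le N^{|n|+1}$ for all $n\in\Z_{\ge0}^3$, the value at a pole being
$\infty$. This set is closed in $\R_{>0}$. By Proposition \ref{pole} it misses
a dense set, so it is nowhere dense. By Baire's theorem the positive
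irrationals outside all $\mathcal A_N$ form a dense $G_\delta$. If
$Z^\Theta_\ka$ converges absolutely at a point with $q_1q_2q_3\ne0$, then $\ka$
belongs to some $\mathcal A_N$.
\end{proof}

\section{Partition functions of affine cosets}

Here we prove Theorem \ref{coset}, so $\ka\notin\R_{\le0}$. The sewing datum is
that of Example \ref{ex}(2), and $U=\C$. Fix $T$ and $H$ as in Proposition
\ref{heat}. By \eqref{sector} applied to $-\ka$, the maps
$(2\ka N+\Delta)^{-1}\colon\HH^0\to\HH^2$, $N\ge1$, have norm at most
$T/\sigma(-\ka)$.

Define a series $\II=\sum\II_nq^n$ of bounded linear functionals on $\HH^0$ as
follows. The functional $\II_0$ is the normalized Haar integral over $K^g$,
and
\[
\II_n=-\sum_{0\ne j\le n}\II_{n-j}H_j(2\ka|n|+\Delta)^{-1},\qquad n\ne0.
\]
The induction in Lemma \ref{est} shows that $\|\II_n\|$ grows at most
exponentially. Since $\II_0\Delta=0$, we have
\begin{equation}\label{adj}
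2\ka\,\partial\II+\II(\Delta+H)=0\quad\mbox{on }\HH^2.
\end{equation}
The hypothesis of Theorem \ref{coset} implies that the $L^2$ norms of the
coefficients of $Z_A$ also grow at most exponentially. So the theorem follows
from the next identity of formal series.

\begin{proposition}
The form $B$ is nondegenerate on $C$, and $Z_C(q)=\II\,Z_A(q,\cdot\,)$.
\end{proposition}

\begin{proof}
We keep the notation $L_0$ for the Sugawara operator, and write $d$ for the
grading operator of $A$. The operator $d-L_0$ commutes with $\gh$ and is
symmetric for $B$. Its generalized eigenspaces $A^s$, $s\in\C$, are therefore
mutually orthogonal graded $\gh$ modules. On $A^s[n]$ the operator $L_0$ acts by
$n-s+\nu$, where $\nu$ is a $\gh$ endomorphism which is nilpotent in each
degree.

If $A^s\ne0$, let $n(s)$ be its lowest degree. By \eqref{Sug}, $\Omega$ acts on
$A^s[n(s)]$ by the scalar
\[
c(s)=2\ka(n(s)-s)\ge0.
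\]
Since $\ka\notin\R_{\le0}$,
\begin{equation}\label{nores}
2\ka j+c=0\ \mbox{ with }j,c\ge0\quad\mbox{implies}\quad j=c=0.
\end{equation}
The operator $L_0$ kills $C$, so $C_n\subset A^n[n]$. Conversely, suppose
$A^n[n]\ne0$. Then \eqref{nores} with $j=n-n(n)$ and $c=c(n)$ shows that
$A^n[n]$ is the lowest component of $A^n$ and that $\g$ acts on it trivially.
Hence $C_n=A^n[n]$, and $B$ is nondegenerate on $C$. The conformal vector of
$C$ is that of $A$ minus the Sugawara vector \cite{FZ}. The Sugawara operators
$L_0$ and $L_1$ kill $C$, so $B|_C$ is the normalized invariant form of $C$.

The series $Z_A$ is the sum, finite in each order, of the series obtained by
placing summands $A^{s_1},\dots,A^{s_g}$ at the $g$ pairs of points. Fix such
summands, let $\Phi$ be the restricted block, and put $h=-\sum s_e$. For
$j\ge0$ let $F^{(j)}$ be the series \eqref{sew} of the block
$\Phi\circ(\sum_e\nu_e)^j$. By Proposition \ref{heat},
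\[
2\ka\big((\partial+h)F^{(j)}+F^{(j+1)}\big)=(\Delta+H)F^{(j)}.
\]
Combining this with \eqref{adj} we get
\[
(\partial+h)\big(\II F^{(j)}\big)=-\II F^{(j+1)}.
\]
Each coefficient of $\II F^{(j)}$ vanishes for large $j$. Therefore the
coefficient of $q^n$ in $\II F^{(0)}$ is zero unless $|n|+h=0$.

Only exponents with $n_e\ge n(s_e)$ occur, and
\[
2\ka(|n|+h)=2\ka\sum_e\big(n_e-n(s_e)\big)+\sum_ec(s_e).
\]
By \eqref{nores} this vanishes only if $n_e=n(s_e)=s_e$ for all $e$. In that
case the lowest components of the summands are the spaces $C_{n_e}$, and
$\II F^{(0)}=q^n\II_0F^{(0)}_n$. The function $F^{(0)}_n$ is constant in $u$
and equals the coefficient of $q^n$ in $Z_C$. Summing over all choices of
summands proves the identity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} T. Arakawa, {\em Rationality of admissible affine vertex algebras
in the category $\mathcal O$}, Duke Math. J. 165 (2016), 67--93.

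\bibitem{BGKRX} G. Baverez, C. Guillarmou, A. Kupiainen, R. Rhodes and Y. Xie,
{\em Virasoro conformal blocks and modular functor from Liouville CFT},
arXiv:2610.03540.

\bibitem{Be} D. Bernard, {\em On the Wess--Zumino--Witten models on Riemann
surfaces}, Nuclear Phys. B 309 (1988), 145--174.

\bibitem{CC} S. Carpi and G. Codogni, {\em Vertex operator algebras, partition
functions and Teichm\"uller modular forms}, arXiv:2605.26972.

\bibitem{Dix} J. Dixmier, {\em Enveloping algebras}, Grad. Stud. Math. 11,
Amer. Math. Soc., 1996.

\bibitem{EK} P. Etingof and A. Kirillov, Jr., {\em Representations of affine
Lie algebras, parabolic differential equations, and Lam\'e functions}, Duke
Math. J. 74 (1994), 585--614.

\bibitem{Fe} G. Felder, {\em The KZB equations on Riemann surfaces},
arXiv:hep-th/9609153.

\bibitem{FZ} I. Frenkel and Y. Zhu, {\em Vertex operator algebras associated to
representations of affine and Virasoro algebras}, Duke Math. J. 66 (1992),
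123--168.

\bibitem{Gui} B. Gui, {\em Convergence of sewing conformal blocks},
arXiv:2011.07450.

\bibitem{GZ} B. Gui and H. Zhang, {\em Analytic conformal blocks of
$C_2$-cofinite vertex operator algebras II: convergence of sewing and higher
genus pseudo-$q$-traces}, arXiv:2411.07707.

\bibitem{GKRV} C. Guillarmou, A. Kupiainen, R. Rhodes and V. Vargas,
{\em Segal's axioms and bootstrap for Liouville theory}, arXiv:2112.14859.

\bibitem{HLZ} L. Hou, S. Li and Y. Zhu, {\em Affine vertex operator algebras
and correlation functions on elliptic curves}, arXiv:2611.16453.

\bibitem{Hu} Y.-Z. Huang, {\em Some open problems in mathematical
two-dimensional conformal field theory}, arXiv:1606.04493.

\bibitem{Iv} D. Ivanov, {\em Knizhnik--Zamolodchikov--Bernard equations on
Riemann surfaces}, arXiv:hep-th/9410091.

\bibitem{KK} V. Kac and D. Kazhdan, {\em Structure of representations with
highest weight of infinite-dimensional Lie algebras}, Adv. Math. 34 (1979),
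97--108.

\bibitem{KW} V. Kac and M. Wakimoto, {\em Modular invariant representations of
infinite-dimensional Lie algebras and superalgebras}, Proc. Nat. Acad. Sci.
U.S.A. 85 (1988), 4956--4960.

\bibitem{KL} D. Kazhdan and G. Lusztig, {\em Tensor structures arising from
affine Lie algebras I, II}, J. Amer. Math. Soc. 6 (1993), 905--947, 949--1011.

\bibitem{Ko} B. Kostant, {\em Lie group representations on polynomial rings},
Amer. J. Math. 85 (1963), 327--404.

\bibitem{LF} B. Le Floch, {\em Convergence of Nekrasov instanton sum with
adjoint matter}, arXiv:2602.19425.

\bibitem{MT} G. Mason and M. Tuite, {\em Free bosonic vertex operator algebras
on genus two Riemann surfaces I}, Comm. Math. Phys. 300 (2010), 673--713.

\bibitem{Os} P. Ostapenko, {\em Inverting the Shapovalov form}, J. Algebra 147
(1992), 90--95.

\bibitem{TUY} A. Tsuchiya, K. Ueno and Y. Yamada, {\em Conformal field theory
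on universal family of stable curves with gauge symmetries}, Adv. Stud. Pure
Math. 19 (1989), 459--566.

\bibitem{TW} M. Tuite and M. Welby, {\em General genus Zhu recursion for vertex
operator algebras}, arXiv:1911.06596.

\bibitem{Ya} M. Yakimov, {\em Categories of modules over an affine Kac--Moody
algebra and finiteness of the Kazhdan--Lusztig tensor product}, J. Algebra 319
(2008), 3175--3196.

\bibitem{Zhu} Y. Zhu, {\em Global vertex operators on Riemann surfaces}, Comm.
Math. Phys. 165 (1994), 485--531.

\end{thebibliography}

\end{document}
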